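\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\h}{\operatorname{ht}}
\newcommand{\rk}{\operatorname{rk}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Classification of topological fractals]{Classification of topological fractals:\\ from scattered spaces to Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Nowak's classification of countable attractors to all compact metrizable spaces whose components have boundedly many boundary points. Such a space is an attractor of weak contractions, for some compatible metric, if and only if either it has uncountably many components, or its components are locally connected and neither of two Cantor--Bendixson heights is a limit ordinal. The connected case is Hata's conjecture: every Peano continuum is a topological fractal. We prove it with three maps, which is optimal, and with two maps when the continuum has no free arc.
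\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A nonempty compact metrizable space $X$ is a \emph{topological fractal} if it has a compatible metric for which
$$X=f_1(X)\cup\dots\cup f_n(X),$$
where the maps $f_i\colon X\to X$ are \emph{weak contractions}, that is, they strictly decrease all positive distances. If the Lipschitz constants can be made smaller than $1$, then, following \cite{Nowak}, we call $X$ a \emph{topological IFS-attractor}.

Nowak \cite{Nowak} proved that an infinite countable compact space has either of these properties exactly when its Cantor--Bendixson height is a successor ordinal. Banakh, Nowak and Strobin \cite{BNS1} completed the zero-dimensional case by showing that the uncountable spaces have both properties. In \cite{BNS2}, extending a theorem of Duvall and Husch \cite{DH}, they showed the same for finite-dimensional compacta containing an open uncountable zero-dimensional set.

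Much less was known about connected spaces. Hata \cite{Hata} observed in 1985 that a connected topological fractal is a Peano continuum, and the converse statement became known as Hata's conjecture. It has been verified for Peano continua with a free arc (Dumitru \cite{Dumitru}), with a self-regenerating subcontinuum having nonempty interior (Nowak \cite{Nowak2}), and with uncountably many local cut points (Karasov\'a and Vejnar \cite{KV}). The recent paper \cite{Vejnar} lists it as open. Weak contractions are essential here, since Banakh and Nowak \cite{BN} found a plane Peano continuum that is not a topological IFS-attractor.

We prove a single classification containing both the zero-dimensional theorems and Hata's conjecture. Let $Z$ be the space of components of $X$, and let $A\subset Z$ be the closure of the set of nondegenerate components. Our main result, Corollary~\ref{main}, is the following.

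\begin{quote}\itshape
Suppose that the number of boundary points of the components of $X$ has a finite upper bound. If $Z$ is uncountable, then $X$ is a topological fractal. If $Z$ is countable, then $X$ is a topological fractal if and only if all its components are locally connected and neither $Z$ nor $A$ has limit height.
\end{quote}

The hypothesis holds for every zero-dimensional compactum, every continuum and every compact subset of $\R$. It cannot be relaxed to finiteness of each boundary (Theorem~\ref{example}). For compact subsets of $\R$ the same conditions also characterize topological IFS-attractors (Corollary~\ref{line}).

The central step is the proof of Hata's conjecture (Theorem~\ref{peano}). It uses at most three maps, and Vejnar \cite{Vejnar} has shown that the circle needs three. Two maps suffice unless the free arcs are dense. In particular two maps suffice for the Hilbert cube and for every sphere $S^n$ with $n\ge2$, which answers Question~29 of \cite{KV}, repeated in \cite{Vejnar}. We also show that every compactum with uncountably many one-point components is a topological fractal, and is a topological IFS-attractor if it is finite-dimensional (Theorem~\ref{uncountable}). We do not determine which Peano continua are topological IFS-attractors.

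\section{Preliminaries}

A \emph{compactum} is a nonempty compact metrizable space, a \emph{continuum} is a connected compactum, and a \emph{Peano continuum} is a locally connected continuum. A \emph{free arc} is an arc with nonempty interior. We write $d$ for a compatible metric and $B(x,r)$ for an open ball. Finite sets count as countable.

For a countable compact space $S$, let $S^{(\beta)}$ be its Cantor--Bendixson derivatives. The \emph{rank} $\rk_S(x)$ is the largest $\beta$ with $x\in S^{(\beta)}$, and the \emph{height} $\h(S)$ is the least $\beta$ for which $S^{(\beta)}$ is finite. Thus finite sets, including the empty set, have height $0$. We do not regard $0$ as a limit ordinal.

For a compactum $X$, the letters $Z$ and $A$ keep the meaning given above. With the quotient topology, $Z$ is a zero-dimensional compactum. The clopen sets containing a component form a base of its neighborhoods in $X$.

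A \emph{system} on $X$ is a finite family $\F$ of continuous self-maps, and $\F^n$ is the family of their $n$-fold compositions. The system \emph{covers} $X$ if $X=\bigcup_{f\in\F}f(X)$. It is \emph{contracting} if $\max_{f\in\F^n}\diam f(X)\to0$; this does not depend on the metric. A \emph{backward chain} consists of maps $f_n\in\F$ and points $x_n\ne y_n$, $n\ge0$, with $f_n(x_{n+1})=x_n$ and $f_n(y_{n+1})=y_n$.

The first lemma is known, see \cite{BKNNS,MM}. It shows that $X$ is a topological fractal exactly when some contracting system covers it.

\begin{lemma}\label{chains}
For a system $\F$ on a compactum $X$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $\F$ is contracting;
\item $\F$ consists of weak contractions for some compatible metric;
\item $\F$ has no backward chain.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (a), the formula
$$D(x,y)=\sup\{(2-2^{-n})\,d(f(x),f(y)): n\ge0,\ f\in\F^n\}$$
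defines a continuous, hence compatible, metric. The supremum is attained, and this gives (b).

Assume (b) and consider a backward chain. On the compact set of pairs at distance at least $d(x_0,y_0)$, each $f\in\F$ decreases distances by at least a fixed positive amount. Hence $d(x_n,y_n)\to\infty$, which is impossible.

If (a) fails, then for some $\e>0$ there are arbitrarily long finite chains with $d(x_0,y_0)\ge\e$. A diagonal argument yields a backward chain.
\end{proof}

\begin{lemma}\label{factor}
Let $u\colon X\to T$ be a continuous surjection of compact metric spaces, and let $p_1,\dots,p_k\colon T\to X$ be continuous maps whose images cover $X$. If every $u\circ p_i$ is a weak contraction, then $\{p_i\circ u: i\le k\}$ is a contracting system covering $X$.
\end{lemma}

\begin{proof}
The system covers $X$ because $u$ is onto. The image of an $n$-fold composition is $p_{i_1}\big((up_{i_2})\cdots(up_{i_n})(T)\big)$. Apply Lemma~\ref{chains} on $T$ and the uniform continuity of the $p_i$.
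\end{proof}

For a continuous $\ph\colon X\to\R$ put $o_n(\ph)=\max_{f\in\F^n}\diam\ph(f(X))$. If $\F$ is contracting and $\ph$ is locally constant, then $o_n(\ph)=0$ for large $n$.

\begin{lemma}\label{banach}
Let $0<\mu<1$. If the continuous functions $\ph$ with $o_n(\ph)=O(\mu^n)$ separate the points of $X$, then $\F$ consists of contractions for some compatible metric.
\end{lemma}

\begin{proof}
By the Lindel\"of property, countably many such functions $\ph_j$ separate points. Rescale them so that $o_n(\ph_j)\le2^{-j}\mu^n$ for all $n\ge0$. Then
$$D(x,y)=\sup\{\mu^{-n/2}|\ph_j(f(x))-\ph_j(f(y))|: j\in\N,\ n\ge0,\ f\in\F^n\}$$
is a continuous metric for which every $f\in\F$ is $\sqrt\mu$-Lipschitz.
\end{proof}

\section{Convergent sequences of segments}

We first explain why the classification needs a uniform bound on the boundaries. The example turns the counting argument of \cite[Theorem~1]{Nowak}, which concerns one fixed metric, into a topological obstruction.

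\begin{theorem}\label{example}
There is a compactum $X\subset\R^2$ with countably many components, each a point or a segment with finite boundary, such that $\h(Z)=2$, $\h(A)=1$, and $X$ is not a topological fractal.
\end{theorem}

\begin{proof}
Choose positive integers $k_n>n(k_1+\dots+k_{n-1})$. Let $X_n$ consist of a segment $K_n$ and of $k_n$ sequences of isolated points converging to $k_n$ distinct points of $K_n$. Place the sets $X_n$ disjointly in $\R^2\setminus\{0\}$ so that they converge to $0$, and put $X=\{0\}\cup\bigcup_nX_n$. The set $E=\{0\}\cup\bigcup_n\partial K_n$ is a convergent sequence with limit $0$.

Suppose that $X$ is covered by a system $\F$ of weak contractions for a metric $d$. Each $e\in E$ is a limit of distinct isolated points $f(x_i)$, where we may assume that $f\in\F$ is fixed and $x_i\to x$. The $x_i$ lie in distinct components, so $x\in E$. Thus $E\subset\bigcup_{f\in\F}f(E)$.

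If $f(0)\ne0$, then $f(E)$ meets only finitely many $K_n$. If $f(0)=0$ and $f(K_m)$ meets $K_n$, then $f(K_m)\subset K_n$, and so $d(0,K_n)<d(0,K_m)$. There are infinitely many $n$ such that $d(0,K_n)\ge d(0,K_m)$ for all $m\ge n$. For every large such $n$ we get $k_n\le|\F|(k_1+\dots+k_{n-1})$, a contradiction.
\end{proof}

\section{Necessary conditions}

\begin{theorem}\label{necessary}
Let $X$ be a topological fractal with countably many components, each having finite boundary. Then all components are locally connected, and neither $\h(Z)$ nor $\h(A)$ is a limit ordinal.
\end{theorem}

\begin{proof}
Let $\F$ be a contracting system covering $X$, and let $E$ be the union of the boundaries of the components. Take a point $x$ outside the countable set $\bigcup_n\bigcup_{f\in\F^n}f(E)$. Let $Y_n$ be the union of all sets $f(K)$ that contain $x$, where $f\in\F^n$ and $K\in Z$. The sets $Y_n$ are connected and $\diam Y_n\to0$.

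Each $Y_n$ is a neighborhood of $x$. Otherwise there would be $f\in\F^n$ and $y_i\to y$ with $f(y)=x$ and $f(y_i)\notin Y_n$. This is impossible, because $y\notin E$ is an interior point of its component.

So each component is connected im kleinen at all but countably many points. In a continuum, the set of points where this property fails is empty or contains a nondegenerate continuum \cite[Theorem~5.12]{Nadler}. Hence each component is connected im kleinen everywhere, and so is locally connected.

The system $\F$ induces a contracting system covering $Z$, which we also denote by $\F$. Give $Z$ a metric as in Lemma~\ref{chains}(b). A nondegenerate component is uncountable, so it is not covered by the images of the countably many one-point components. Therefore both $S=Z$ and $S=A$ satisfy $S\subset\bigcup_{f\in\F}f(S)$. By compactness, this inclusion passes to derived sets and to decreasing intersections of closed sets. Thus it holds for every $S^{(\beta)}$.

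We finish with the farthest-point argument of \cite[Theorem~3]{Nowak}. Suppose that $\delta=\h(S)$ is a limit ordinal. The set $D=S^{(\delta)}$ is finite and nonempty. Choose $\e>0$ such that distinct points of $D\cup\bigcup_{f\in\F}f(D)$ are more than $2\e$ apart, and then $\beta<\delta$ such that $S^{(\beta)}$ lies within $\e$ of $D$. Let $a\in S^{(\beta)}$ maximize $r=d(a,D)$. Then $0<r\le\e$, since $S^{(\beta)}$ is infinite.

Write $a=f(x)$ with $f\in\F$ and $x\in S^{(\beta)}$, and take $x_0\in D$ with $d(x,x_0)\le r$. Then $d(a,f(x_0))<r$. Hence $d(f(x_0),D)<2\e$, which forces $f(x_0)\in D$. This gives $d(a,D)<r$, a contradiction.
\end{proof}

\section{Spaces with uncountably many components}\label{words}

\begin{theorem}\label{uncountable}
A compactum with uncountably many one-point components is covered by a contracting system of two maps. If it is finite-dimensional, then it is a topological IFS-attractor.
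\end{theorem}

As in \cite{DH,BNS2}, Cantor sets will be mapped onto the rest of the space. Our Cantor set need not be open, so we need spare parts of it near each of its points. The following words provide them, here and in the next section.

\begin{definition}
A finite or infinite word $s_1s_2\dots$ over the alphabet $\{0,1\}$ or $\{0,1,2\}$ is \emph{lacunary} if $b\ge2a$ whenever $a<b$ and $s_a=s_b=1$. We denote by $\Lambda$ and $\Sigma$ the sets of finite and of infinite lacunary words.
\end{definition}

The alphabet is $\{0,1\}$ unless stated otherwise. We write $|s|$ for the length of $s$, $s|n$ for its prefix of length $n$, $s^-$ for $s$ without its last letter, and $s\preceq t$ if $s$ is a prefix of $t$. Infinite words that first differ at position $n$ are at distance $2^{-n}$. Put $[s]=\{\xi\in\Sigma:s\preceq\xi\}$. For $t\in\Lambda$ of length $n\ge0$ let
$$t^*=t\,0^{n+1}\,1\,0^{2n}\,1,$$
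and let $\tilde t$ be $t^*$ without its first letter, so that $|\tilde t|=4n+2$. The last two letters $1$ have positions $2n+2$, $4n+3$ in $t^*$, and $2n+1$, $4n+2$ in $\tilde t$. The following facts are now immediate.

\begin{enumerate}[(L1)]
\item Lacunarity is preserved by taking prefixes and by deleting the first letter.
\item For $s\in\Lambda$, the number of lacunary extensions of length $m$ tends to infinity with $m$, and $[s]$ is a Cantor set.
\item The words $(t^*)^-$ and $\tilde t$ are lacunary, but $t^*$ is not. The word $t^*$ determines $t$.
\item If $s\in\Lambda$, $|s|\ge4m+2$ and $s\preceq t^*$, then $s|m\preceq t$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{uncountable}]
Call a clopen subset of $X$ \emph{large} if it contains uncountably many one-point components. Every one-point component has arbitrarily small clopen neighborhoods, and with countably many exceptions all these neighborhoods are large. So we can choose large sets $B_s$, $s\in\Lambda$, as follows: $B_\emptyset=X$; $\diam B_s\le2^{-|s|}$ for $s\neq\emptyset$; and the sets $B_{sc}$, where $c$ is a letter and $sc\in\Lambda$, are disjoint subsets of $B_s$ with nonempty remainder $P_s=B_s\setminus\bigcup_cB_{sc}$. For $\xi\in\Sigma$ let $x_\xi$ be the point of $\bigcap_nB_{\xi|n}$. The points $x_\xi$ and the clopen sets $P_t$ partition $X$.

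For an infinite word $\xi$ put $R(\xi)=\xi$ if $\xi\in\Sigma$, and otherwise $R(\xi)=s000\dots$, where $s$ is the longest lacunary prefix of $\xi$. The map $R$ is $1$-Lipschitz. Define a surjection $u\colon X\to\Sigma$ by $u(x_\xi)=\xi$ and $u=(t^*)^-000\dots$ on $P_t$. It is continuous because $u(B_s)\subset[s]$.

Choose continuous surjections $q_t\colon[\tilde t]\to P_t$. For each letter $c$ define $p_c\colon\Sigma\to X$ by
$$p_c(\xi)=\begin{cases}q_t(\xi)&\text{if }t^*\preceq c\xi\text{ for some }t\in\Lambda,\\ x_{R(c\xi)}&\text{otherwise.}\end{cases}$$
By (L3) there is at most one such $t$. If $c\xi\notin\Sigma$, then near $\xi$ the map $p_c$ is constant or equal to some $q_t$. If $c\xi\in\Sigma$, then (L4) gives $p_c([\xi|(4m+1)])\subset B_{(c\xi)|m}$ for all $m$. So $p_c$ is continuous. The images of the maps $p_c$ cover $X$ by (L1) and (L3). Moreover $u(p_c(\xi))=R(c\xi)$, so $u\circ p_c$ is $\frac12$-Lipschitz. Lemma~\ref{factor} gives the first assertion.

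If $X$ is finite-dimensional, embed it in some $\R^m$ and use the alphabet $\{0,1,2\}$. There is a $\frac1m$-H\"older surjection $\{0,2\}^\N\to P_t$: subdivide a cube containing $P_t$ dyadically, and let successive blocks of $m$ letters select nested subcubes meeting $P_t$. Let $q_t$ delete the prefix $\tilde t$, replace each $1$ by $0$, and then apply this surjection.

Let $\ph$ be a coordinate function multiplied by the indicator of some $P_t$. Each $\ph\circ p_c$ is either zero, or equal to $\ph\circ q_t$ on $[\tilde t]$ and zero elsewhere. So it is $\frac1m$-H\"older. The image of an $n$-fold composition of the maps $p_c\circ u$ has the form $p_c(Y)$ with $\diam Y\le2^{1-n}$. Hence $o_n(\ph)=O(2^{-n/m})$. These functions and the locally constant ones separate points, so Lemma~\ref{banach} applies.
\end{proof}

\section{Peano continua}

\begin{theorem}\label{peano}
Every Peano continuum $X$ is covered by a contracting system of at most three maps. If the union of the interiors of the arcs in $X$ is not dense, then two maps suffice.
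\end{theorem}

We shall imitate the preceding proof, with the tree of lacunary words in place of $\Sigma$. The difficulty is that the spare subtree at $\tilde t$ must reach $P_t$ along paths that are short as measured in the tree. This is achieved by making the sum of the edge lengths converge extremely slowly.

Given a continuous map $u$ from $X$ to a metric space, the \emph{$u$-length} of a path $\gamma$ in $X$ is the length of $u\circ\gamma$.

\begin{lemma}\label{repar}
A path $\gamma\colon[0,1]\to X$ of $u$-length less than $L$ can be reparametrized on $[0,L]$ so that $\Lip(u\circ\gamma)<1$.
\end{lemma}

\begin{proof}
The $u$-length $v(\tau)$ of $\gamma|[0,\tau]$ is continuous and nondecreasing. Choose $\eta>0$ with $(1+\eta)v(1)+\eta=L$, and take $(1+\eta)v(\tau)+\eta\tau$ as the new parameter.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{peano}]
We may assume that $X$ is nondegenerate. By the Bing--Moise theorem \cite{Bing,Moise}, $X$ has a compatible metric $d$ in which any two points are joined by a \emph{geodesic}, an isometric copy of a real interval. We allow constant geodesics.

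Suppose first that $X$ has a free arc. This case is known \cite{Dumitru,KV}, and we include a short proof. There is an arc $[-1,1]\subset X$ with $(-1,1)$ open in $X$. Put $Y=X\setminus(-1,1)$. A geodesic from a point of $Y$ to the nearer of the points $\pm1$ stays in $Y$. Hence $Y$ is locally connected and each of its components contains $-1$ or $1$. By the Hahn--Mazurkiewicz theorem, $X$ is the image of a path $\gamma$ consisting of a loop in $Y$ at $-1$, the arc $[-1,1]$, and a loop in $Y$ at $1$. Define $u\colon X\to[0,1]$ by $u(x)=1-|x|$ on the arc and $u=0$ on $Y$. The $u$-length of $\gamma$ is $2$. Reparametrize $\gamma$ on $[0,3]$ by Lemma~\ref{repar}, and apply Lemma~\ref{factor} to $p_j(\tau)=\gamma(j+\tau)$, $j=0,1,2$.

It remains to find two maps when some nonempty open set $O$ meets the interior of no arc. In this case no finite union of geodesics contains a nonempty open subset of $O$.

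\medskip\noindent\textbf{Step 1. Balls and geodesics.}
We choose points $x_s$, $s\in\Lambda$, decreasing positive radii $r_n\le2^{-n}$, and geodesics $\gamma_s$ from $x_{s^-}$ to $x_s$ for $s\ne\emptyset$. Let $B_\emptyset=X$, and for $s\ne\emptyset$ let $B_s=\{x:d(x,x_s)\le r_{|s|}\}$. Put
$$W_n=\bigcup_{|s|=n}B_s,\qquad P_t=\overline{B_t\setminus W_{|t|+1}},\qquad\e_{n,k}=2^{-2n-k-3}r_{n+1}.$$

As soon as $P_t$ is defined, where $|t|=n$, we choose finite sets $N_{t,1}\subset N_{t,2}\subset\dots\subset P_t$ with $N_{t,k}$ being $\e_{n,k}$-dense in $P_t$, and we put $N_{t,0}=\{x_t\}$. For each $k\ge0$ and each $y\in N_{t,k+1}$ we choose one geodesic from a nearest point of $N_{t,k}$ to $y$. These geodesics form a finite family $\Gamma_{t,k}$. Their initial points fill $N_{t,k}$ and their terminal points fill $N_{t,k+1}$. For $k\ge1$ their lengths are at most $\e_{n,k}$.

We require the following.
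\begin{enumerate}[(B1)]
\item For $|s|=n\ge1$ the balls $B_s$ are pairwise disjoint, and $B_s\subset B(x_{s^-},r_{n-1}/2)\setminus\{x_{s^-}\}$.
\item For $|s|=n\ge1$ the geodesic $\gamma_s$ misses $W_n\setminus B_s$ and $W_{n+1}$.
\item The geodesics of $\Gamma_{t,0}$ miss $W_{|t|+2}$.
\end{enumerate}

Begin with $B(x_\emptyset,r_0)\subset O$. Suppose that the points, radii and geodesics $\gamma_s$ have been chosen for $|s|\le n$. Let $G$ be the union of $\{x_\emptyset\}$, of these $\gamma_s$, and of the geodesics in $\Gamma_{t,0}$ for $|t|<n$. For each $s$ of length $n$ choose $x_{s0}\in B(x_s,r_n/2)\setminus G$ and a geodesic $\gamma_{s0}$. If $s1\in\Lambda$, choose also
$$x_{s1}\in B\big(x_s,d(x_s,x_{s0})\big)\setminus(G\cup\gamma_{s0})$$
and a geodesic $\gamma_{s1}$. The latter is too short to contain $x_{s0}$. Now take $r_{n+1}$ so small that (B1) holds and each new ball misses $G$ and the geodesic leading to its sibling. This recursion ensures (B1)--(B3).

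For $\xi\in\Sigma$ let $x_\xi$ be the point of $\bigcap_nB_{\xi|n}$. The points $x_\xi$ and the sets $P_t$ cover $X$.

\medskip\noindent\textbf{Step 2. The tree.}
Let $m_0=0$ and $m_1=14$. By (L2), for $j\ge1$ we can choose $m_{j+1}>4m_j+2$ so large that
\begin{equation}\label{branch}
\parbox{0.82\textwidth}{every $s\in\Lambda$ with $|s|\le4m_j+2$ has at least $|\Gamma_{t,k}|$ lacunary extensions of length $m_{j+1}$, for all $|t|\le m_j$ and $k\le j$.}
\end{equation}
Put $\theta=0.99$, so that $\theta^{20}>0.8$. For $n\ge0$ let $i(n)$ be the least $i\ge1$ with $n\le m_i$, and put
$$\lambda_n=\frac{\theta^{i(n)}}{m_{i(n)}+n}.$$
The numbers $\lambda_n<1$ decrease strictly. Since $m_i\ge2m_{i-1}$ and $m_i\ge14$,
\begin{equation}\label{sums}
\frac{\theta^i}4\le\sum_{m_{i-1}<n\le m_i}\lambda_n\le\theta^i
\qquad\text{and}\qquad(3n+14)\lambda_n\le2\theta^{i(n)}.
\end{equation}

In the Banach space $\ell^1(\Lambda\setminus\{\emptyset\})$ with unit vectors $e_t$, put
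$$v_s=\sum_{t\in\Lambda,\ \emptyset\ne t\preceq s}\lambda_{|t|}e_t\qquad(s\in\Lambda\cup\Sigma).$$
We call $v_s$ a \emph{vertex of level} $|s|$ if $s\in\Lambda$, and an \emph{end} if $s\in\Sigma$. Let $T$ consist of all ends and all \emph{edges} $I_s=[v_{s^-},v_s]$. Thus $T$ is a tree, $I_s$ has length $\lambda_{|s|}$, and the distance between two points is the length of the arc joining them. Let $T_s$ be the closed subtree formed by $v_s$ and everything above it. The sets $T_{\xi|n}$ form a neighborhood base at the end $v_\xi$. Every other point has a neighborhood contained in finitely many edges.

\medskip\noindent\textbf{Step 3. The map onto the tree.}
For $s\in\Lambda\setminus\{\emptyset\}$ put
$$\ph_s(x)=\min\Big\{1,\max\Big\{0,\,2-\frac{2d(x,x_s)}{r_{|s|}}\Big\}\Big\},
\qquad u(x)=\sum_{s}\lambda_{|s|}\ph_s(x)e_s.$$
The function $\ph_s$ is $2/r_{|s|}$-Lipschitz, vanishes outside $B_s$, and equals $1$ on $B(x_s,r_{|s|}/2)$. At most one term of each level is nonzero and $\sum\lambda_n<\infty$, so $u$ is continuous. By (B1), $u$ maps $X\setminus W_1$ to $v_\emptyset$, the set $B_s\setminus W_{|s|+1}$ into $I_s$, and $x_\xi$ to $v_\xi$. Hence $u(X)\subset T$.

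\begin{claim}\label{lengths}
The path $u\circ\gamma_s$ traverses $I_s$ monotonically, so $\gamma_s$ has $u$-length $\lambda_{|s|}$. If $|t|=n$, then the geodesics of $\Gamma_{t,0}$ have $u$-length at most $12\lambda_n$, and those of $\Gamma_{t,k}$, $k\ge1$, have $u$-length at most $2^{-n-k}$.
\end{claim}

\begin{proof}
The geodesic $\gamma_s$ stays in $B(x_{s^-},r_{|s|-1}/2)$. By (B1) and (B2), the only function that varies along it is $\ph_s$, which rises monotonically from $0$ to $1$.

A geodesic of $\Gamma_{t,0}$ stays in $B_t$ and misses $W_{n+2}$. So only $\ph_t$, $\ph_{t0}$, $\ph_{t1}$, as far as they are defined, can vary along it. The intersection of a geodesic with $B_s$ lies in a subarc of length at most $2r_{|s|}$. Hence each $\ph_s$ has variation at most $4$ along it, which gives the bound $12\lambda_n$.

Every point of $P_t$ is at distance at least $r_{n+1}$ from each $x_s$ with $|s|=n+1$. By (B1), the geodesics of $\Gamma_{t,k}$, $k\ge1$, therefore miss $W_{n+2}$. Outside $W_{n+2}$ only the functions $\ph_s$ with $|s|\le n+1$ contribute to $u$, and there are fewer than $2^{n+2}$ of them. So $u$ is $2^{n+3}/r_{n+1}$-Lipschitz there. Multiplying by $\e_{n,k}$ gives $2^{-n-k}$.
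\end{proof}

In particular $u(X)=T$, and $T$ is compact.

\medskip\noindent\textbf{Step 4. Covering the sets $P_t$.}

\begin{claim}\label{cover}
For each $t\in\Lambda$ there is a continuous map $q_t\colon T_{\tilde t}\to X$ such that $q_t(v_{\tilde t})=x_{(t^*)^-}$, the image of $q_t$ contains $P_t$ and lies within $2^{-|t|}$ of $B_t$, and $u\circ q_t$ has Lipschitz constant less than $1$ on each edge.
\end{claim}

\begin{proof}
Let $n=|t|$ and $i=i(n)$, so that $i\le n+1$. Going backwards along $3n+2$ of the geodesics $\gamma_s$ gives a path in $B_t$ from $x_{(t^*)^-}$ to $x_t$, of $u$-length at most $(3n+2)\lambda_n$. Put this path in front of each member of $\Gamma_{t,0}$, call the resulting family $\Gamma_0$, and let $N_0=\{x_{(t^*)^-}\}$. For $k\ge1$ let $\Gamma_k=\Gamma_{t,k}$ and $N_k=N_{t,k}$.

Every path in $\Gamma_k$ has $u$-length at most $2\theta^{i+20k}$. For $k=0$ this follows from Claim~\ref{lengths} and \eqref{sums}. For $k\ge1$ it follows from Claim~\ref{lengths} and $2^{-n-k}\le2\cdot2^{-i-k}$.

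Consider the levels $a_0<b_0<a_1<b_1<\cdots$, where
$$a_0=4n+2,\qquad a_k=m_{i+20k}\ \ (k\ge1),\qquad b_k=m_{i+20k+1}\ \ (k\ge0).$$
By \eqref{branch} with $j=i+20k$, each vertex of level $a_k$ has at least $|\Gamma_k|$ vertices of level $b_k$ above it. By \eqref{sums}, an ascending arc from level $b_k$ to level $a_{k+1}$ has length
$$L_k=\sum_{b_k<m\le a_{k+1}}\lambda_m\ge\frac{19}4\,\theta^{i+20k+20}>2\theta^{i+20k}.$$
Using Lemma~\ref{repar}, parametrize each $\gamma\in\Gamma_k$ on $[0,L_k]$ with $\Lip(u\circ\gamma)<1$.

Suppose that $q_t$ is defined on $T_{\tilde t}$ up to level $a_k$ and maps the vertices of that level onto $N_k$. For $k=0$ this is the prescribed value at $v_{\tilde t}$. Take such a vertex $v$ and let $y=q_t(v)$. Let $q_t$ equal $y$ above $v$ up to level $b_k$. To each vertex $w$ of level $b_k$ above $v$ assign a path $\gamma^w\in\Gamma_k$ starting at $y$, in such a way that all paths of $\Gamma_k$ starting at $y$ are used. For $z$ above $w$, up to level $a_{k+1}$, put
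$$q_t(z)=\gamma^w(\|z-w\|).$$
Then the vertices of level $a_{k+1}$ are mapped onto $N_{k+1}$, and the recursion continues.

This defines $q_t$ on all edges, with the required Lipschitz bounds and with values within $2^{-n}$ of $B_t$. For $k\ge1$, the union of the edges above a vertex of level $a_k$ has image of diameter at most $2\sum_{j\ge k}\e_{n,j}$. This tends to $0$, so $q_t$ extends continuously to the ends. Its image is compact and contains every $N_k$, so it contains $P_t$.
\end{proof}

\noindent\textbf{Step 5. The two maps.}
For $c\in\{0,1\}$ define $p_c\colon T\to X$ as follows.
\begin{itemize}
\item If $s\in\Lambda\cup\Sigma$ and $cs$ is lacunary, put $p_c(v_s)=x_{cs}$.
\item If $s\ne\emptyset$ and $cs\in\Lambda$, let $p_c$ run through $\gamma_{cs}$ on $I_s$. Since $\lambda_{|s|+1}<\lambda_{|s|}$, Lemma~\ref{repar} lets us do so with $\Lip(u\circ p_c|I_s)<1$.
\item If $s\in\Lambda\setminus\{\emptyset\}$, $cs^-\in\Lambda$ and $cs\notin\Lambda$, let $p_c$ equal $x_{cs^-}$ on $I_s$. On $T_s$ let $p_c=q_t$ if $cs=t^*$ for some $t$, and $p_c=x_{cs^-}$ otherwise.
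\end{itemize}
These rules are consistent and define $p_c$ everywhere. Continuity needs checking only at an end $v_\xi$ with $c\xi\in\Sigma$. Let $s=\xi|(4m+1)$. Each value of $p_c$ on $T_s$ lies in $B_{cs}$ or in the image of some $q_t$ with $cs\preceq t^*$. By (L4) and Claim~\ref{cover}, all these values lie within $2^{-m}$ of $B_{(c\xi)|m}$. So $p_c$ is continuous.

The map $u\circ p_c$ is continuous and strictly decreases distances on each edge. Apart from at most two ends, the arc joining distinct points $z,z'\in T$ is a union of consecutive segments of edges, whose lengths sum to $\|z-z'\|$. Summing over these segments shows that $u\circ p_c$ is a weak contraction.

Finally, $p_0(T)\cup p_1(T)$ contains every $x_\xi$ by (L1), and every $P_t$ by (L3) and Claim~\ref{cover}. So it equals $X$, and Lemma~\ref{factor} completes the proof.
\end{proof}

\section{Spaces with countably many components}

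\begin{theorem}\label{countable}
Let $X$ be a compactum with countably many components, each locally connected and with at most $M$ boundary points, where $1\le M<\infty$. If neither $\h(Z)$ nor $\h(A)$ is a limit ordinal, then $X$ is a topological fractal. If moreover every component is an arc or a point, then $X$ is a topological IFS-attractor.
\end{theorem}

The proof combines Theorem~\ref{peano} with a variant of the height trees and their morphisms from \cite{BNS1}. Here one forest has to serve two rank functions. Throughout, $S$ stands for $Z$ or $A$, and these are treated as separate cases even when $Z=A$.

\begin{proof}
\textbf{Step 1. A forest of components.}
For each $\e>0$ only finitely many components have diameter at least $\e$. Otherwise a sequence of them would converge in the Hausdorff metric to a nondegenerate continuum, which would lie in the boundary of a component.

Enumerate the components. For the $n$th component $K$ choose a clopen set $U_K\supset K$ so small that:
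\begin{itemize}
\item $U_K$ lies within $2^{-n}$ of $K$, misses all earlier components $L$, and is contained in or disjoint from each earlier $U_L$;
\item for both choices of $S$, if $L\in S$ and $L\subset U_K\setminus K$, then $K\in S$ and $\rk_S(L)<\rk_S(K)$.
\end{itemize}
Write $K\le L$ if $L\subset U_K$, or equivalently $U_L\subset U_K$. The strict predecessors of $L$ form a finite chain, whose size is the \emph{depth} of $L$. So $Z$ is a forest, and we may speak of roots, parents and children. The sets $U_K$ of the roots partition $X$, so there are finitely many roots. The sets $U_L$ of the children of $K$ partition $U_K\setminus K$.

Let $E_K=\partial K$ if this set is nonempty, and otherwise let $E_K$ consist of one point of $K$. For a child $L$ of $K$ let $b(L)\in E_K$ be a point nearest to $U_L$. We have two properties.
\begin{enumerate}[(F1)]
\item Along any sequence of distinct children $L$ of $K$, the diameter of $U_L\cup\{b(L)\}$ tends to $0$.
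\item If $K\in S$ and $\beta<\rk_S(K)$, then $K$ has infinitely many children $L\in S$ with $\rk_S(L)\ge\beta$.
\end{enumerate}
For (F1), note that $\diam U_L\to0$ and that these sets can accumulate only at $\partial K$. For (F2), remove from $U_K$ the sets $U_L$ of finitely many children. The remaining neighborhood of $K$ contains another member of $S^{(\beta)}$. The child of $K$ below or equal to that member belongs to $S^{(\beta)}$.

Define $\rho_K\colon X\to K$ as the identity on $K$, as $b(L)$ on $U_L$ for each child $L$, and as a fixed point of $E_K$ outside $U_K$. By (F1) this is a continuous retraction. It is constant on every other component, and $\rho_K(X\setminus K)\subset E_K$.

For $L\in A$ let $\kappa(L)$ be the first nondegenerate component in the enumeration that lies in $U_L$. If $K$ is nondegenerate, then $\kappa(K)=K$, and we let $\widehat K$ be the least $L\le K$ with $\kappa(L)=K$.

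If $S$ is infinite, write $\h(S)=\delta_S+1$ and fix $V_S\in S$ of rank $\delta_S+1$. It is a root. By (F2) it has children $C^S_0,C^S_1,\dots\in S$ of rank $\delta_S$. Choose all the $C^S_n$ distinct, for both choices of $S$ together. Put $\iota(L)=n$ if $L\ge C^S_n$ for some $S$, and $\iota(L)=\omega$ if there is no such $n$. The \emph{weight} of $L$ is
$$w(L)=(\text{depth of }L,\ \iota(L)).$$
Weights are well ordered lexicographically, and $K<L$ implies $w(K)<w(L)$.

\medskip\noindent\textbf{Step 2. Targets and plans.}
The \emph{$S$-targets} are the \emph{point targets} $(L,b)$, where $L\in S$ and $b\in E_L$, and, only in the case $S=A$, the \emph{continuum targets} $(\widehat K,K)$, where $K$ is nondegenerate. The first entry of a target is its \emph{base}. The depth, rank, weight and value $\iota$ of a target are those of its base. Each base carries at most $M+1$ of the $S$-targets.

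If the base $L$ of a target is a child of $K$, we declare $(K,b(L))$ to be the parent of that target. So the $S$-targets form a forest in which continuum targets have no children.

For infinite $S$, a \emph{plan} is an injection $\alpha\colon\J\to S$, defined on a set of $S$-targets, such that:
\begin{itemize}
\item $\J$ has a least element $j_0$, which is a point target, and $\alpha(j_0)=V_S$;
\item for $j\in\J\setminus\{j_0\}$, the parent of $j$ lies in $\J$ and is sent to the parent of $\alpha(j)$, and $w(\alpha(j))<w(j)$.
\end{itemize}

\begin{claim}\label{plans}
There are finitely many plans whose domains together contain all but finitely many $S$-targets.
\end{claim}

\begin{proof}
For finite $S$ there is nothing to prove, so let $S$ be infinite. Suppose that $\alpha(j)$ has been chosen with rank at least that of $j$. By (F2), the countably many children of $j$ can be sent to distinct children of $\alpha(j)$ with the same rank inequality. Repeating this extends $\alpha$ to all descendants of $j$.

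There are finitely many targets of depth $0$, and finitely many of depth $1$ with $\iota=0$. Send each point target of the latter kind to $V_S$ and extend to its descendants. Each such map lowers depth, so it is a plan.

The other targets of depth $1$ have rank at most $\delta_S$. Split them into finitely many classes so that each class has a common parent $j_0$, and on each class $\iota$ is either identically $\omega$, or finite and injective. For a given class, send $j_0$ to $V_S$. In the first case send the class injectively into $\{C^S_n:n\ge0\}$. In the second case send $j$ to $C^S_{\iota(j)-1}$. Then extend to all descendants of the members of the class. The resulting map preserves depth and lowers $\iota$ outside $j_0$, so it is a plan.
\end{proof}

\noindent\textbf{Step 3. The system.}
A plan $\alpha$ defines a map $f_\alpha\colon X\to X$. For $x\in X$, the target $j_0$ and the targets $j\in\J$ with $x\in U_{\alpha(j)}$ form a finite chain $j_0,j_1,\dots,j_m$, each the parent of the next. If $j_m=(L,b)$ is a point target, put $f_\alpha(x)=b$. If $j_m=(\widehat K,K)$, put
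$$f_\alpha(x)=g(\rho_{K'}(x)),\qquad\text{where }K'=\kappa(\alpha(j_m))$$
and $g\colon K'\to K$ is a continuous surjection fixed in advance for the pair $K',K$. Such a $g$ exists because $K'$ maps onto $[0,1]$, which maps onto $K$. In this case the formula holds on the whole clopen set $U_{\alpha(j_m)}$.

If $j\in\J$ has base $L$, then $f_\alpha(U_{\alpha(j)})\subset U_L$. To check continuity, take $x$ whose chain ends in a point target $j=(K,b)$. A point $x'$ near $x$ either is mapped to $b$, or lies in $U_{\alpha(j')}$ for a child $j'$ of $j$. In the second case $f_\alpha(x')\in U_L$, where $L$ is the base of $j'$ and $b(L)=b$. Each closed set $U_{\alpha(j')}$ misses $x$, and each base carries finitely many targets. So (F1) gives $f_\alpha(x')\to b$ as $x'\to x$.

Let $\F$ contain the maps $f_\alpha$ for the plans of Claim~\ref{plans}, for both choices of $S$. For each remaining point target $(L,b)$ add the constant map $b$. For each remaining continuum target $(\widehat K,K)$, take a contracting system $\HH_K$ covering $K$, given by Theorem~\ref{peano}, and add the maps $h\circ\rho_K$, $h\in\HH_K$. The $Z$-targets account for all one-point components and the $A$-targets for all the others. So $\F$ covers $X$.

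\medskip\noindent\textbf{Step 4. The system is contracting.}
For $x,y$ in different components, let $W(x,y)$ be the least weight of an $L$ such that $U_L$ contains exactly one of them.

\begin{claim}\label{weights}
If $f=f_\alpha$ maps $x,y$ into different components, then $W(x,y)<W(f(x),f(y))$.
\end{claim}

\begin{proof}
Let $L$ realize $W(f(x),f(y))$, say $f(x)\in U_L$ and $f(y)\notin U_L$. Let $j_0,\dots,j_m$ be the chain of $x$, with bases $L_0,\dots,L_m$. Since $f(x)\in U_{L_m}$ and $f(y)\in U_{L_0}$, either $L=L_i$ for some $i\ge1$, or $L>L_m$.

In the second case $f(x)\notin L_m$, so $j_m$ is a continuum target and $m\ge1$. The set $f(U_{\alpha(j_m)})$ is then connected, so it lies in $U_L$. Put $i=m$.

In both cases $f(U_{\alpha(j_i)})\subset U_L$, so $U_{\alpha(j_i)}$ contains $x$ but not $y$. Finally $w(\alpha(j_i))<w(L_i)\le w(L)$.
\end{proof}

Suppose that $(f_n,x_n,y_n)$ is a backward chain. If some $x_n,y_n$ lie in different components, then so do all later pairs. From then on every $f_n$ has disconnected image, so it comes from a plan. By Claim~\ref{weights} the weights $W(x_n,y_n)$ decrease forever, which is impossible.

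Hence each pair $x_n,y_n$ lies in a nondegenerate component $K_n$, and $f_n$ is not constant on $K_{n+1}$. If $f_n=f_\alpha$, then $K_{n+1}=\kappa(\alpha(j))$ for $j=(\widehat K_n,K_n)$, and so
$$w(\widehat K_{n+1})\le w(\alpha(j))<w(\widehat K_n).$$
Otherwise $f_n=h\circ\rho_K$ and $K_{n+1}=K=K_n$. The first alternative can occur only finitely often. So a tail of the chain is a backward chain for a single $\HH_K$, a contradiction. By Lemma~\ref{chains}, $X$ is a topological fractal.

\medskip\noindent\textbf{Step 5. Arcs and points.}
Suppose that every nondegenerate component is an arc, and identify each with $[0,1]$. Let all surjections $g$ be the identity of $[0,1]$, and let each $\HH_K$ consist of $\tau/2$ and $(\tau+1)/2$. Then $\rho_K$ is a real function for nondegenerate $K$. We prove that $o_n(\rho_K)=O(2^{-n})$ by induction on $w(\widehat K)$.

If $f=f_\alpha$ and $j=(\widehat K,K)$ lies in the domain of $\alpha$, then $\rho_K\circ f=\rho_{K'}$ on $U_{\alpha(j)}$, where $w(\widehat{K'})<w(\widehat K)$. Outside this set $\rho_K\circ f$ takes values in the finite set $E_K$, so it is locally constant there. If $f=h\circ\rho_K$, then $\rho_K\circ f$ differs from $\rho_K/2$ by a constant. For every other $f\in\F$, the function $\rho_K\circ f$ is locally constant. Since $\F$ is contracting, for large $n$ we obtain
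$$o_{n+1}(\rho_K)\le\max\Big\{\tfrac12o_n(\rho_K),\ \max_{K'}o_n(\rho_{K'})\Big\},$$
where $K'$ ranges over a finite, possibly empty, set of components covered by the inductive hypothesis. Hence $2^no_n(\rho_K)$ is bounded. The functions $\rho_K$ and the locally constant functions separate points, so Lemma~\ref{banach} applies.
\end{proof}

A nondegenerate component with finite boundary has nonempty interior, so a compactum has only countably many such components. Theorems~\ref{necessary}, \ref{uncountable} and \ref{countable} therefore give the classification.

\begin{corollary}\label{main}
Let $X$ be a compactum in which, for some finite $M$, every component has at most $M$ boundary points. Then $X$ is a topological fractal if and only if one of the following holds:
\begin{enumerate}[\rm(i)]
\item $X$ has uncountably many components;
\item $X$ has countably many components, all of them locally connected, and neither $\h(Z)$ nor $\h(A)$ is a limit ordinal.
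\end{enumerate}
\end{corollary}

\begin{corollary}\label{line}
For a nonempty compact set $X\subset\R$ the following are equivalent:
\begin{enumerate}[\rm(a)]
\item $X$ is a topological IFS-attractor;
\item $X$ is a topological fractal;
\item $Z$ is uncountable, or neither $\h(Z)$ nor $\h(A)$ is a limit ordinal.
\end{enumerate}
\end{corollary}

For countable $X$ we have $Z=X$ and $A=\emptyset$, and the criterion of \cite{Nowak} is recovered. The second height is needed already on the line. Replace the isolated points of $\omega^\omega+1$ by intervals and add a disjoint copy of $\omega^{\omega+1}+1$. The resulting compact subset of $\R$ has $\h(Z)=\omega+1$ and $\h(A)=\omega$. It is not a topological fractal, although its space of components and each of its components are.

\end{document}
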